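\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{{\mathfrak A}}
\newcommand{\sx}{\sigma^{\rm x}}
\newcommand{\sy}{\sigma^{\rm y}}
\newcommand{\sz}{\sigma^{\rm z}}

\title{A short proof of the thermodynamic Mazur bound\\ for almost-conserved quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ilievski and Prosen which bounds the finite-temperature Drude weight of a quantum spin chain in terms of quasi-local quantities conserved up to boundary terms. In a fixed time such a quantity changes by an operator of bounded norm, while the current on $n$ sites fluctuates on the scale $\sqrt n$. The Cauchy--Schwarz inequality therefore removes the boundary terms, and the bound becomes the statement that a positive definite function has a non-negative mean. No light-cone analysis of the boundary terms and no Hilbert space of extensive observables is needed, and the only estimate we quote is the clustering of the Gibbs state. The two assumptions on time averages in the original theorem are dropped, and exponential localization is relaxed to a finite first moment.
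\end{abstract}

\section{Introduction}

\subsection{The problem}

Mazur observed in 1969 \cite{Mazur} that a conservation law keeps correlations from decaying: if $Q$ is conserved and $\langle A\rangle=\langle Q\rangle=0$, the time average of $\langle A\,A(t)\rangle$ is at least $\langle AQ\rangle^2/\langle Q^2\rangle$. Suzuki \cite{Suzuki} proved this for finite quantum systems. Zotos, Naef and Prelov\v sek \cite{Zotos} applied it to the total current $J_n$ of a chain of $n$ sites, in order to bound the \emph{Drude weight}
\[
D_\beta=\lim_{t\to\infty}\lim_{n\to\infty}\frac{\beta}{4nt}\int_{-t}^t\dd s\,\langle J_nJ_n(s)\rangle_\beta ,
\]
whose positivity signals ballistic transport.

The finite-size inequality does not suffice for this purpose. It takes the two limits in the opposite order, and it requires exact conservation, whereas the charge of the open $XXZ$ chain found in \cite{ProsenXXZ} is conserved only up to boundary terms. Following the note \cite{ProsenNote}, Ilievski and Prosen \cite{IP} overcame both difficulties at any positive temperature. Their proof follows the boundary terms along a Lieb--Robinson light cone \cite{LR,BHV} and combines this with clustering. The review \cite{Review} refers to that proof for the almost-conserved case.

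A second route was opened by Doyon \cite{Doyon17,Doyon22}; see also \cite{AD}. He builds a Hilbert space of extensive observables, shows by the Lieb--Robinson bound that time evolution defines a unitary group on it, and applies von Neumann's ergodic theorem. This proves that the Drude weight exists and expresses it as a projection onto the invariant vectors. Our aim is to prove the theorem of \cite{IP} with less work than either route requires.

\subsection{Summary of the main results}

The argument rests on one comparison. If $Q_n$ is almost conserved, then $Q_n(t)-Q_n$ has norm $O(|t|)$ uniformly in $n$. Hence
\[
\frac1n\big|\langle J_n\,(Q_n(t)-Q_n)\rangle_\beta\big|
\le\frac1n\langle J_n^2\rangle_\beta^{1/2}\,\|Q_n(t)-Q_n\|=O\big(|t|/\sqrt n\big).
\]
It does not matter where the boundary terms travel. In the thermodynamic limit, subtracting $\alpha Q_n$ from $J_n$ therefore changes the autocorrelation function by a constant. The new function is still positive definite, so its mean is non-negative, and this is the Mazur bound.

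Section~\ref{sect:prel} fixes the setting and proves three elementary lemmas. Section~\ref{sect:main} proves all three parts of Theorem~1 of \cite{IP}, under weaker hypotheses, and section~\ref{sect:general} deduces the version with several charges. The bound involves division by the susceptibility of $Q$, which is tacitly taken to be non-zero in \cite{IP}; section~\ref{sect:examples} shows that this condition is necessary. Section~\ref{sect:discussion} compares the proofs and credits the ingredients.

\section{Preliminaries}
\label{sect:prel}

The setting is that of \cite{IP}. Let $\AAA$ be the quasi-local algebra of a spin system on $\ZZ$ with finite-dimensional sites. A \emph{chain} is a finite interval $X\subset\ZZ$; it has $|X|$ sites and local algebra $\AAA_X$. The shifts are denoted by $\eta_x$, and $a_x:=\eta_x(a)$. Fix an interaction $h=h^*\in\AAA_{[0,d_h-1]}$, and let $H_\Lambda$ be the sum of the $h_x$ with $[x,x+d_h-1]\subset\Lambda$. We write $H_n:=H_{[1,n]}$. The dynamics and the Gibbs state at inverse temperature $0\le\beta<\infty$ are given, for local $a$, by
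\[
\tau_t(a)=\lim_{\Lambda\to\ZZ}\tau^\Lambda_t(a),\quad
\tau^\Lambda_t(a)=e^{\ii tH_\Lambda}ae^{-\ii tH_\Lambda},\qquad
\omega(a)=\lim_{\Lambda\to\ZZ}\frac{{\rm tr}\,(ae^{-\beta H_\Lambda})}{{\rm tr}\,e^{-\beta H_\Lambda}} .
\]
As in \cite{IP}, we take the following standard facts as given \cite{BR,Araki}. Both limits exist, the first in norm. The $\tau_t$ form a group of $*$-automorphisms commuting with the shifts. The state $\omega$ is invariant under $\tau_t$ and $\eta_x$, and it is \emph{exponentially clustering} (\cite[Thm.~2.3]{Araki}, \cite[Thm.~III.2]{GN}): there are $\kappa,\rho>0$ such that
\begin{equation}
|\omega(fg)-\omega(f)\omega(g)|\le\kappa\|f\|\|g\|\,e^{-\rho\,{\rm dist}(X,Y)}
\label{eq:ECP}
\end{equation}
for all disjoint chains $X,Y$ and all $f\in\AAA_X$, $g\in\AAA_Y$.

The current is
\[
J_n=\sum_{x=1}^{n-d_j+1}j_x,\qquad j=j^*\in\AAA_{[0,d_j-1]},\qquad\omega(j)=0 .
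\]
Here and below, empty sums are zero.

\begin{definition}
\label{def:1}
An \emph{almost-conserved quantity} is a sequence
\[
Q_n=\sum_{d\ge1}\sum_{x=1}^{n-d+1}q^{(d)}_x,\qquad q^{(d)}=(q^{(d)})^*\in\AAA_{[0,d-1]},\qquad\omega(q^{(d)})=0,
\]
such that
\begin{equation}
\sum_{d\ge1}d\,\|q^{(d)}\|<\infty,\qquad\sup_n\|[H_n,Q_n]\|<\infty .
\label{eq:hyp}
\end{equation}
\end{definition}

Definition~1 of \cite{IP} demands $\|q^{(d)}\|\le\gamma e^{-\xi d}$ and $[H_n,Q_n]=b_1-b_{n-d_b+1}$ with a fixed local operator $b$. These conditions imply (\ref{eq:hyp}).

Our first lemma supplies every thermodynamic limit that we need.

\begin{lemma}
\label{lem:limit}
Let $f^{(k)}\in\AAA_{X_k}$ and $g^{(l)}\in\AAA_{Y_l}$ be finite or countable families supported on chains, with $\omega(f^{(k)})=0$, $\sum_k|X_k|\|f^{(k)}\|<\infty$ and $\sum_l|Y_l|\|g^{(l)}\|<\infty$. For integers $p_k,p'_l\ge0$ put
\[
F_n=\sum_k\sum_{y=1}^{n-p_k}f^{(k)}_y,\qquad G_n=\sum_l\sum_{y'=1}^{n-p'_l}g^{(l)}_{y'} .
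\]
Then
\begin{equation}
\lim_{n\to\infty}\frac1n\,\omega(F_nG_n)=\sum_{k,l}\sum_{x\in\ZZ}\omega\big(f^{(k)}_xg^{(l)}\big),
\label{eq:limit}
\end{equation}
and the series converges absolutely.
\end{lemma}

\begin{proof}
Let $f\in\AAA_X$, $g\in\AAA_Y$ and $\omega(f)=0$. The chain $X+x$ meets $Y$ for $|X|+|Y|-1\le|X||Y|$ values of $x$, and each positive distance occurs for two values of $x$. So (\ref{eq:ECP}) gives
\begin{equation}
\sum_{x\in\ZZ}|\omega(f_xg)|\le C\,|X||Y|\,\|f\|\|g\|,\qquad C:=1+\frac{2\kappa}{e^\rho-1},
\label{eq:sum}
\end{equation}
which proves absolute convergence. By shift invariance, $\omega(F_nG_n)/n$ is the series in (\ref{eq:limit}) with the term $(k,l,x)$ multiplied by $N_n/n$, where $N_n$ counts the pairs $(y,y')$ in the ranges of summation with $y-y'=x$. Since $\max\{0,n-|x|-p_k-p'_l\}\le N_n\le n$, dominated convergence applies.
\end{proof}

The second lemma shows that $\tau_t(J_n)$ is also of the form treated in Lemma~\ref{lem:limit}. Put $R=\max\{d_h,d_j\}$, $I_r=[-(r+1)R,(r+1)R]$ and $v=4R\|h\|$.

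\begin{lemma}
\label{lem:dyn}
We have $\tau_t(j)=\sum_{r\ge0}a^{(r)}(t)$, where $a^{(r)}(t)\in\AAA_{I_r}$ is continuous in $t$ and
\[
\|a^{(r)}(t)\|\le\|j\|\,\frac{(v|t|)^r}{r!}.
\]
\end{lemma}

\begin{proof}
Write $\tau^r:=\tau^{I_r}$, and set $a^{(0)}(t)=\tau^0_t(j)$ and $a^{(r+1)}(t)=\tau^{r+1}_t(j)-\tau^r_t(j)$. The series telescopes to $\tau_t(j)$. The operator $V_r=H_{I_{r+1}}-H_{I_r}$ is a sum of $2R$ terms $h_x$, and for $r\ge1$ none of them reaches $I_{r-1}$. Hence $[V_r,\tau^r_s(j)]=[V_r,a^{(r)}(s)]$ for all $r\ge0$. Integrating the $s$-derivative of $\tau^{r+1}_{t-s}(\tau^r_s(j))$ gives
\[
a^{(r+1)}(t)=\ii\int_0^t\dd s\;\tau^{r+1}_{t-s}\big([V_r,a^{(r)}(s)]\big).
\]
The integrand has norm at most $v\|a^{(r)}(s)\|$, and $\|a^{(0)}(t)\|=\|j\|$. The bound follows by induction.
\end{proof}

The last lemma is the only place where almost-conservation is used.

\begin{lemma}
\label{lem:Q}
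If $Q$ is almost conserved, there is a constant $K$ with $\|\tau_t(Q_n)-Q_n\|\le K|t|$ for all $n$ and $t$.
\end{lemma}

\begin{proof}
Let $\Lambda\supset[1,n]$ be a chain. A term $h_x$ of $H_\Lambda-H_n$ commutes with $Q_n$ unless $[x,x+d_h-1]$ contains $0$ or $n+1$. This leaves at most $2d_h$ terms, and each overlaps fewer than $d+d_h$ translates of $q^{(d)}$. Thus
\[
\|[H_\Lambda,Q_n]\|\le\sup_m\|[H_m,Q_m]\|+4d_h\|h\|\sum_{d\ge1}(d+d_h)\|q^{(d)}\|=:K<\infty .
\]
Integrate $(\dd/\dd t)\tau^\Lambda_t(Q_n)=\ii\tau^\Lambda_t([H_\Lambda,Q_n])$ and let $\Lambda\to\ZZ$.
\end{proof}

\section{The Mazur inequality in the thermodynamic limit}
\label{sect:main}

With the state and the dynamics of the infinite system, the Drude weight is defined by
\begin{equation}
D_\beta:=\frac\beta2\lim_{t\to\infty}\lim_{n\to\infty}\frac1{2t}\int_{-t}^t\dd s\,c_n(s),\qquad
c_n(t):=\frac1n\,\omega\big(J_n\tau_t(J_n)\big).
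\label{eq:D}
\end{equation}
We write $\{A,B\}=AB+BA$.

\begin{theorem}
\label{theo:main}
(i) For every $t\in\RR$ the series $c(t)=\sum_{x\in\ZZ}\omega(j_x\tau_t(j))$ converges absolutely.

(ii) The mean $\bar c=\lim_{t\to\infty}\frac1{2t}\int_{-t}^t\dd s\,c(s)$ and the double limit (\ref{eq:D}) exist, and $D_\beta=\frac\beta2\bar c$.

(iii) If $Q$ is almost conserved, the limits
\[
w=\lim_{n\to\infty}\frac1{2n}\,\omega(\{J_n,Q_n\}),\qquad u=\lim_{n\to\infty}\frac1n\,\omega(Q_n^2)
\]
exist, and
\begin{equation}
\bar c-2\alpha w+\alpha^2u\ge0\qquad\text{for all }\alpha\in\RR .
\label{eq:quad}
\end{equation}
In particular, when $u\ne0$,
\begin{equation}
D_\beta\ge\frac\beta2\,\frac{w^2}{u}=\frac\beta2\lim_{n\to\infty}\frac1n\,\frac{\big(\omega(\{J_n,Q_n\})\big)^2}{4\,\omega(Q_n^2)} .
\label{eq:bound}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dyn}, we may apply Lemma~\ref{lem:limit} to $F_n=J_n$ and $G_n=\tau_t(J_n)$, with $g^{(r)}=a^{(r)}(t)$. This gives
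\[
\lim_{n\to\infty}c_n(t)=\sum_{r\ge0}\sum_{x\in\ZZ}\omega\big(j_x\,a^{(r)}(t)\big)=c(t)
\]
with absolute convergence, and proves (i). By (\ref{eq:sum}) and Lemma~\ref{lem:dyn}, the sum over $r$ is a locally uniformly convergent series of continuous functions of $t$, so $c$ is continuous. Lemma~\ref{lem:limit} applied to the pairs $(J,Q)$, $(Q,J)$ and $(Q,Q)$ shows that $w$ and $u$ exist. In particular, $\omega(J_n^2)$ and $\omega(Q_n^2)$ are $O(n)$.

Let $A_n=J_n-\alpha Q_n$. Time invariance of $\omega$ gives
\[
\omega\big(A_n\tau_t(A_n)\big)=n\,c_n(t)-\alpha\,\omega\big(J_n\tau_t(Q_n)\big)-\alpha\,\omega\big(\tau_{-t}(Q_n)J_n\big)+\alpha^2\omega\big(Q_n\tau_t(Q_n)\big).
\]
For self-adjoint $F$ and any $E$, the Cauchy--Schwarz inequality bounds both $|\omega(FE)|$ and $|\omega(EF)|$ by $\omega(F^2)^{1/2}\|E\|$. Take $F=J_n$ or $Q_n$, and $E=\tau_{\pm t}(Q_n)-Q_n$. By Lemma~\ref{lem:Q}, replacing $\tau_{\pm t}(Q_n)$ by $Q_n$ in the last three terms costs only $O(|t|\sqrt n)$. Therefore
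\begin{equation}
\phi(t):=\lim_{n\to\infty}\frac1n\,\omega\big(A_n\tau_t(A_n)\big)=c(t)-2\alpha w+\alpha^2u .
\label{eq:phi}
\end{equation}

The continuous function $\phi$ is positive definite, because for finitely many times $t_k$ and complex numbers $z_k$,
\[
\sum_{k,l}\bar z_kz_l\,\phi(t_l-t_k)=\lim_{n\to\infty}\frac1n\,\omega(B_n^*B_n)\ge0,\qquad B_n=\sum_lz_l\,\tau_{t_l}(A_n).
\]
By Bochner's theorem \cite[Thm.~IX.9]{RS}, such a function has the form $\phi(t)=\int e^{\ii\lambda t}\mu(\dd\lambda)$ with a finite positive measure $\mu$. Hence
\[
\frac1{2t}\int_{-t}^t\dd s\,\phi(s)=\int\frac{\sin\lambda t}{\lambda t}\,\mu(\dd\lambda)\;\longrightarrow\;\mu(\{0\})\ge0\qquad(t\to\infty).
\]
For $Q=0$ this shows that $\bar c$ exists. Since $|c_n(s)|\le c_n(0)$ is bounded uniformly in $n$ and $s$, the limit $n\to\infty$ in (\ref{eq:D}) passes under the integral, and (ii) follows. For general $Q$ the same display is (\ref{eq:quad}), and the choice $\alpha=w/u$ gives (\ref{eq:bound}).
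\end{proof}

\begin{remark}
In \cite{IP}, parts (ii) and (iii) are proved assuming that $\bar c$ exists and that $\int_{-t}^t\dd s\,|s|(c(s)-\bar c)=o(t^2)$. Neither assumption was used above, and both always hold. The first is part of (ii), and is also known from \cite[Thm.~6.1]{Doyon22}. For the second, put $G(t)=\int_{-t}^t\dd s\,(c(s)-\bar c)=o(t)$; the integral in question equals $tG(t)-\int_0^t\dd s\,G(s)$.
\end{remark}

\begin{remark}
If one assumes the existence of $\bar c$, as \cite{IP} does, Bochner's theorem is not needed either. Then $\phi$ has a mean $\bar\phi$, and positive definiteness gives
\[
0\le\int_0^T\!\dd s\int_0^T\!\dd s'\,\phi(s-s')=\int_0^T\!\dd t\int_{-t}^t\!\dd s\,\phi(s)=\big(\bar\phi+o(1)\big)T^2 .
\]
\end{remark}

\section{Several almost-conserved quantities}
\label{sect:general}

Definition~\ref{def:1} is stable under real linear combinations, so Theorem~2 of \cite{IP} follows directly.

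\begin{theorem}
\label{theo:general}
Let $Q_{[1]},\dots,Q_{[m]}$ be almost conserved. Then the limits
\[
w_k=\lim_{n\to\infty}\frac1{2n}\,\omega(\{J_n,Q_{[k]n}\}),\qquad
\mathbf U_{k,l}=\lim_{n\to\infty}\frac1{2n}\,\omega(\{Q_{[k]n},Q_{[l]n}\})
\]
exist, and if $\mathbf U$ is invertible,
\[
D_\beta\ge\frac\beta2\sum_{k,l=1}^mw_k(\mathbf U^{-1})_{k,l}\,w_l .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:limit} gives the limits, together with their series representations. Apply (\ref{eq:quad}) with $\alpha=1$ to $Q=\sum_{k,l}(\mathbf U^{-1})_{k,l}\,w_l\,Q_{[k]}$. For this quantity both $w$ and $u$ equal $\sum_{k,l}w_k(\mathbf U^{-1})_{k,l}\,w_l$.
\end{proof}

\section{Examples}
\label{sect:examples}

Every conservation law in the sense of \cite{IP} satisfies Definition~\ref{def:1}, so the applications made there can be based on the present proof. We add an example of a different kind, which shows that (\ref{eq:bound}) can be false when $u=0$, even if all the conditions listed in Definition~1 of \cite{IP} hold.

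Take spins $1/2$, $\beta>0$, $j=\sx_0$ and $h=\sx_0+\sz_1-\sx_1$, so that
\[
H_n=\sx_1+\sum_{k=2}^{n-1}\sz_k+(\sz_n-\sx_n).
\]
The state $\omega$ is a product state with $\omega(\sx)=\omega(\sy)=0$ and $\omega(\sz)=M:=-\tanh\beta$. In the infinite system each spin precesses about the z axis. Thus $c(t)=\cos2t-\ii M\sin2t$ and $D_\beta=0$. Now let
\[
Q_n=e^{-n}S_n,\qquad S_n=\sum_{k=2}^{n-1}\big(\sz_1\sx_k-\sy_1\sy_k\big),
\]
with $Q_n=0$ for $n\le2$. The $k$-th summand commutes with $\sx_1+\sz_k$, so $[H_n,Q_n]=0$. By telescoping, $Q_n$ has the form required in Definition~\ref{def:1}, with densities
\[
q^{(d)}_1=Q_d-Q_{d-1}-\eta_1(Q_{d-1})+\eta_1(Q_{d-2}).
\]
They are self-adjoint, have zero mean, and have norm $O(de^{-d})$. In the product state one finds $\omega(\{J_n,S_n\})=2M(n-2)$ and $\omega(S_n^2)=2(n-2)$. The factor $e^{-n}$ cancels in the quotient, and the last expression in (\ref{eq:bound}) equals $\beta M^2/4>0=D_\beta$.

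The condition $u\ne0$ must therefore be read into the theorem of \cite{IP}, whose proof also divides by $u$. The inequality (\ref{eq:quad}) holds without it.

\section{Discussion}
\label{sect:discussion}

\subsection{Relation to the earlier proofs}

The central estimate of \cite{IP} bounds the correlation of $J_n$ with the evolved boundary terms by $O(1)$. It requires a decomposition of those terms, the projection form of the Lieb--Robinson bound, a light cone adapted to each site, and a double summation. But an error $o(n)$ is enough, and Cauchy--Schwarz gives $O(\sqrt n)$ in one line. The explicit Cauchy-sequence estimates of \cite{IP} are replaced by a single use of dominated convergence.

To obtain the theorem from \cite{Doyon22}, one first constructs the Hilbert space and its unitary dynamics. One must then still show that an almost-conserved $Q$ defines an invariant vector, and identify the limits in (\ref{eq:D}) and (\ref{eq:bound}). Here these steps are replaced by the scalar identity (\ref{eq:phi}). Doyon's construction does yield more, namely an exact projection formula and its extension to the Euler scale.

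The individual ingredients have precedents. The use of positivity for $J-\alpha Q$ goes back to Mazur \cite{Mazur}, and its normalization by $\sqrt n$ is taken from \cite{IP}. The appeal to Bochner's theorem is the scalar counterpart of the ergodic theorem used in \cite{Doyon22}. That operators of bounded norm are negligible on the scale $\sqrt n$ is implicit in the notion of pseudolocality \cite{Review,Doyon17}. Lemma~\ref{lem:dyn} is a one-dimensional form of the Lieb--Robinson iteration \cite{LR}, and such telescoping decompositions are standard \cite{NSY,BMT}. We claim no novelty for that lemma, and included its proof because it is so short. The contribution of this note is the direct removal of the boundary terms by Cauchy--Schwarz, and the resulting proof.

\subsection{General remarks}

Locality of the dynamics enters only through the convergence and continuity of $c(t)$; the treatment of $Q$ does not use it. The first condition in (\ref{eq:hyp}) allows $\|q^{(d)}\|\le\gamma d^{-\nu}$ for any $\nu>2$, which improves on the range $\nu>3$ suggested in \cite{IP}. The second can be relaxed to $\|[H_n,Q_n]\|=o(\sqrt n)$, since then $K=o(\sqrt n)$ in Lemma~\ref{lem:Q} and (\ref{eq:phi}) is unaffected.

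Our estimate of the boundary terms works because $t$ is fixed while $n\to\infty$, which is the order of limits in (\ref{eq:D}). It does not replace light-cone estimates for times proportional to $n$, such as those used to bound diffusion constants in \cite{ProsenDiff}.

\end{document}
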